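\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lessapprox}\newcommand{\wh}{\widehat}
\DeclareMathOperator{\den}{den}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Shifts $k$ for which $\phi(n)=\phi(n+k)$ has few solutions}
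\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that only $O_\eps(MK^\eps)$ integers $k\le K$ are such that $\phi(n)=\phi(n+k)$ has at most $M$ solutions. Thus the number of solutions tends to infinity with $k$, for odd and even $k$ alike, outside a set with counting function $K^{o(1)}$. The same holds for $\sigma(n)=\sigma(n+k)$ when $(k,210)=1$. The proofs combine OpenAI's recent theorem on smooth shifted primes with a form of the circle method that averages over a set of only $K^\eps$ shifts.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the equation
\begin{equation}\label{main}
\phi(n)=\phi(n+k)
\end{equation}
has many solutions $n$ unless $k$ lies in an extremely thin set. For $f\in\{\phi,\sigma\}$, let $R_f(k)\le\infty$ be the number of $n\ge1$ with $f(n)=f(n+k)$. Schinzel \cite{Sch} conjectured the following for every $k\ge1$.

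\smallskip\noindent
\textbf{Hypothesis $\cS_k$.} $R_\phi(k)=\infty$.
\smallskip

Sierpi\'nski \cite{Sie} proved that $R_\phi(k)\ge1$ for all $k$: if $p$ is the least prime not dividing $k$, then
\begin{equation}\label{sierp}
\phi((p-1)k)=\phi(pk).
\end{equation}
No better bound is known for all $k$. Schinzel and Wakulicz \cite{SW} found a second solution for $k\le2\cdot10^{58}$. Holt \cite{Holt} showed that their method reaches further for even $k$ but not for odd $k$; see also \cite{FS}.

For even $k$, pairs of primes $ar+1$, $br+1$ produce families of solutions \cite{Sch,GHP}. Using the theorems on bounded gaps between primes, Kim \cite{Kim} and Ford \cite{Ford} proved $\cS_k$ for some even $k$. Ford obtained a positive proportion of all $k$, by means of the next lemma.

\begin{lem}[{\cite[Lemmas 2 and 3]{Ford}}]\label{ford}
For $a<b$ write $a/b=a'/b'$ in lowest terms, and put $\kappa(a,b)=(b'-a')\prod_{p\mid a'b'}p$. Among any $50$ distinct positive integers there are two, $a<b$, such that $\cS_k$ holds for all multiples $k$ of $\kappa(a,b)$.
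\end{lem}

For odd $k$ there are no such families, and the literature concerns mainly upper bounds \cite{EPS,GHP,Li} and computation. Values of $\phi$ with many preimages make $R_\phi(k)$ large on average, but this does not prevent the solutions from being concentrated on a few shifts. Our main result bounds the number of shifts that are missed.

\begin{thm}\label{t1}
For every $\eps>0$, uniformly for $K,M\ge1$,
\[
\#\{k\le K: R_\phi(k)\le M\}\ll_\eps MK^\eps.
\]
\end{thm}

Thus $R_\phi(k)\to\infty$ outside a set with counting function $K^{o(1)}$. Moreover, in \emph{any} set of $K^\delta$ integers up to $K$, all but a proportion $O(K^{-\eps/2})$ of the elements have $R_\phi(k)>K^{\delta-\eps}$. For example, \eqref{main} has more than $k^{1-\eps}$ solutions for almost all primes $k$, and more than $k^{1/d-\eps}$ solutions for almost all values $k$ of a given polynomial of degree $d$ taking positive integer values.

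Theorem \ref{t1} comes from a binary additive problem, and its exceptional set is unusually small for such a problem. For comparison, Li and Liu \cite{LL} recently obtained a square-root bound for the exceptional set in Goldbach's problem under the quasi-Riemann hypothesis. We do not prove $\cS_k$ for any odd $k$.

We need the following result on shifted primes.

\begin{lem}\label{smooth}
Fix $\delta>0$ and $\iota\in\{1,-1\}$. As $y\to\infty$, there are at least $y^{1-o(1)}$ primes $p\le y$ such that $p-\iota$ has no prime factor exceeding $y^\delta$.
\end{lem}

For $\iota=1$ this is due to OpenAI \cite[Theorem 1.2]{OAI}. Li and Zhuang \cite{LZ} checked that the same argument covers $\iota=-1$, which we use only for $\sigma$. Both papers are preprints. All our theorems except Theorem \ref{t3} depend on Lemma \ref{smooth}, of which only the statement is used.

The main step is that one solution of the shape \eqref{sierp} nearly always gives rise to many others.

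\begin{thm}\label{t2}
Let $f\in\{\phi,\sigma\}$, $m\ge1$ and $\eps>0$. Uniformly for $K,M\ge1$,
\[
\#\{k\le K: f(mk)=f((m+1)k),\ R_f(k)\le M\}\ll_{m,\eps}MK^\eps.
\]
\end{thm}

The prime $p$ in \eqref{sierp} is unbounded, but the shifts with large $p$ can be handled by Lemma \ref{ford}.

\begin{thm}\label{t3}
There is a squarefree integer $K_0$ such that $\cS_k$ holds whenever $K_0\mid k$.
\end{thm}

We know of no analogue of \eqref{sierp} for $\sigma$ that covers every $k$. However, $\sigma(14)=\sigma(15)$, so Theorem \ref{t2} with $m=14$ gives the following.

\begin{thm}\label{t4}
For every $\eps>0$, uniformly for $K,M\ge1$,
\[
\#\{k\le K:(k,210)=1,\ R_\sigma(k)\le M\}\ll_\eps MK^\eps.
\]
\end{thm}

To prove Theorem \ref{t2}, we solve $(m+1)A_1N-mB_1N'=k$ for some $k$ in a given sparse set. Here $N$ and $N'$ lie in a large product set on which $f$ is constant, built by the method of Erd\H os \cite{Erd} and Pomerance \cite{Pom}. Lemma \ref{A1} converts the average over the sparse set into an average over an arithmetic progression, and this lets us control the minor arcs.

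We have no information about the distribution of $N$ in reduced residue classes. The major arcs are therefore handled by the multipliers $A_1,B_1$. For $f=\phi$ these are built at random from the identity
\[
\phi\big((cd+1)(c'd'+1)\big)=\phi\big((c'd+1)(cd'+1)\big),
\]
which holds when the four factors are distinct primes.

Several devices are borrowed. Lemma \ref{A1} uses the bilinear argument of Daboussi and K\'atai \cite{Kat}. Raising a short Dirichlet polynomial to a high power, as in Lemma \ref{A2}, is familiar from Matom\"aki and Radziwi\l\l\ \cite{MR}. Lemma \ref{rect} uses the Hal\'asz--Montgomery method \cite{Mon}, with a sieve majorant and a $W$-trick as in \cite{Green}. Lemma \ref{spread} is a divisor version of the passage to a spread family in \cite{ALWZ}.

\section{Proofs}

We begin with two short deductions.

\begin{proof}[Proof of Theorem \ref{t3}]
Choose positive multiples $t_2,\dots,t_{50}$ of $100!$ successively, so that $t_i\cdots t_j-1$ is squarefree whenever $2\le i\le j\le50$. To see that this is possible, write $t_j=100!\,r$. At most $49$ linear forms in $r$ must be squarefree, and their values have no prime factor below $100$. For large $T$, the number of unsuitable $r\le T$ is at most $49T\sum_{p>100}p^{-2}+O(\sqrt T)<T$.

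Put $a_1=1$ and $a_j=t_2\cdots t_j$. For $i<j$ and $t=a_j/a_i$, the number $\kappa(a_i,a_j)=(t-1)\prod_{p\mid t}p$ is squarefree. Let $K_0$ be the least common multiple of these numbers, and apply Lemma \ref{ford}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $R_\phi(k)$ is finite, then by Theorem \ref{t3} the least prime $p\nmid k$ is at most $K_0$. In view of \eqref{sierp}, it suffices to apply Theorem \ref{t2} to each of the finitely many values $m=p-1$.
\end{proof}

From now on $f$, $m$ and $\eps\in(0,\frac12]$ are fixed, and $\iota=\pm1$ is defined by $f(p)=p-\iota$. A measure $\mu$ on the positive integers is \emph{$\alpha$-spread} if $\mu(d\ZZ)\le d^{-\alpha}$ for all $d\ge1$. A nonempty finite set is $\alpha$-spread if its uniform probability measure is.

\begin{lem}\label{spread}
Let $\cC$ be a nonempty finite set of positive integers, and let $\alpha>0$. For some $d$, the set $\{c/d:c\in\cC,\ d\mid c\}$ is $\alpha$-spread and has at least $d^{-\alpha}|\cC|$ elements.
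\end{lem}

\begin{proof}
Take the largest $d$ that divides at least $d^{-\alpha}|\cC|$ elements of $\cC$.
\end{proof}

\begin{prop}\label{prop}
There is an integer $w\ge m+1$ such that the following holds for all large $X$. Let $g\le X^{1/\eps}$ satisfy $f(mg)=f((m+1)g)$, and let $E\subset[X,1.01X]$ be an $\eps$-spread set of integers coprime to $w!$. Then $R_f(gk)\ge X^{1-\eps}$ for some $k\in E$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $K$ is large and that the set in question has more than $MK^{4\eps}$ elements. At least $MK^{3\eps}$ of them have the same $w$-smooth part $g_0$ and lie in one interval $[T,1.01T]$. Divide these by $g_0$ and apply Lemma \ref{spread} with $\alpha=\eps$.

We obtain $g=g_0d\le K$ and an $\eps$-spread set $E\subset[X,1.01X]$ of integers coprime to $w!$, such that $R_f(gk)\le M$ for all $k\in E$, and $K\ge X\ge|E|\ge MK^{2\eps}$. The ratio $f((m+1)n)/f(mn)$ depends only on the $w$-smooth part of $n$, so it equals $1$ at $n=g$. Proposition \ref{prop} now gives $M\ge X^{1-\eps}\ge MK^\eps$, a contradiction. Since $\eps$ is arbitrary, the theorem follows.
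\end{proof}

It remains to prove Proposition \ref{prop}. We write $U\la V$ for $|U|\le X^{o(1)}V$, uniformly in $g$ and $E$. As usual $e(x)=e^{2\pi ix}$, $\tau$ is the divisor function and $c_s(n)$ is Ramanujan's sum. Put
\[
\rho=\frac{\eps}{200},\qquad \ell=\Big\lceil\frac{10}\rho\Big\rceil,\qquad \eta=\frac{\rho\eps}{40\ell},\qquad P=X^\rho,\qquad Z=P^{12},\qquad Q=X^\gamma.
\]
The constant $w\ge100$ will be large in terms of $\eps$ and $m$. Then $\gamma\in(0,\eta)$ will be small in terms of $\eps$ and $w$.

\begin{lem}\label{dense}
Let $X_1=X_2=P$, $X_3=X_4=Z$ and $X_5=X^{1-\eta}/(PZ)^2$. There are sets $\cC_i\subset[1,X_i]$ of squarefree integers, with $|\cC_i|=X_i^{1-o(1)}$, such that:
\begin{itemize}
\item[(a)] $f$ is constant on $\cC_i$, and $\cC_i$ is $(1-\eps/8)$-spread;
\item[(b)] $\cC_i$ lies in one class modulo $w!$, and $\max\cC_i\sim\min\cC_i$;
\item[(c)] the primes dividing elements of $\cC_i$ have size $X^{o(1)}$, and divide neither $g\,w!$ nor any element of another $\cC_j$.
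\end{itemize}
\end{lem}

\begin{proof}
Fix a small $\delta>0$ and let $y=(\log X)^{1/(2\delta)}$. From the primes in Lemma \ref{smooth}, remove the $O(\log X)$ that divide $g\,w!$, and split the rest into five sets of size $y^{1-o(1)}$. Let $u=\lfloor\log X_i/\log y\rfloor\le y^{2\delta}$. The $i$th set yields at least $(y^{1-o(1)}/u)^u\ge X_i^{1-2\delta-o(1)}$ products of $u$ distinct primes, all at most $X_i$. Their $f$-values are below $X^2$ and have no prime factor above $\sqrt{\log X}$, so there are $X^{o(1)}$ such values.

Let $\delta\to0$ slowly. The pigeonhole principle gives sets with all the required properties except spreadness. Now apply Lemma \ref{spread} with $\alpha=1-\eps/8$. The resulting $d$ satisfies $d^{-\alpha}X_i^{1-o(1)}\le X_i/d$, so $d=X^{o(1)}$ and the other properties persist.
\end{proof}

Let $\cN=\cC_1\cdots\cC_5$ and $L=X/\max\cN=X^{\eta+o(1)}$. Then $|\cN|=X^{1-\eta-o(1)}$, and $\cN$ also has properties (a) and (b). Let $N,N'$ be independent uniformly random elements of $\cN$.

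Fix a smooth even $\Phi:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\Omega(y)=\int_\RR\Phi(\beta X/Q)e(\beta y)\,d\beta.
\]
Then $\int\Omega=1$, $\int|\Omega|\ll1$, $\Omega\ll Q/X$ and $\Omega'\ll(Q/X)^2$, and $\Omega$ decays rapidly beyond $|y|=X/Q$. The next lemma is proved in Appendix A.

\begin{lem}\label{circle}
There is a set $\cE$ of $\la Q$ primes with the following property. Let $A=(m+1)A_1$ and $B=mB_1$ be coprime to each other and to all elements of $\cN$. Suppose that $A_1,B_1\in[0.8L,1.2L]$ are integers with no prime factor in $\cE$. Let $\mu$ be an $\eps$-spread measure on the integers in $[X,1.01X]$ that are coprime to $AB$. Let $\cQ$ be a set of integers in $[1,P]$ containing all those in $[1,Q]$. Then, with $\Delta=AN-BN'-k$,
\[
\sum_k\mu(k)\,\PP(\Delta=0)=\sum_k\mu(k)\,\EE\sum_{s\in\cQ}c_s(\Delta)\Omega(\Delta)+O(X^{-1}Q^{-\eps/3}).
\]
\end{lem}

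We now construct $A_1$ and $B_1$. We use the following consequence of Gallagher's prime number theorem (\cite[Theorem 7]{Gal}, \cite[Lemma 4.3]{MV75}). There is an absolute $\theta\in(0,\frac1{10})$ such that, for large $Y$ and $q\le Y^\theta$, every interval $I\subset[Y/2,2Y]$ of length at least $Y^{1-\theta}$ contains at least $|I|/(2\phi(q)\log Y)$ primes in each reduced class modulo $q$. The only possible exceptions are the multiples $q$ of one integer $\tilde q$, which is the conductor of a real primitive character and tends to infinity with $Y$.

Put $Y=L^{1/56}$, $C=Y^{\theta/2}$ and $D=Y/C$. Let $W=\prod_{p\le w}p^{e_p}$, where $Q\le p^{e_p}<pQ$. Take $\gamma$ so small that $(WQ)^{20}\le Y^{\theta/10}$. For $\xi\in[0.9,1.1]$ and $\lambda\in(\ZZ/W\ZZ)^*$, consider the box of integer quadruples $(c,c',d,d')$ with
\begin{gather*}
c/C,\ c'/C,\ d/D\in[1,1+Q^{-5}],\qquad d'/D\in[\xi,\xi+Q^{-5}],\\
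c\equiv c'\equiv d+\iota\equiv1\pmod W,\qquad d'+\iota\equiv\lambda\pmod W.
\end{gather*}
Each coordinate takes at least $Y^{\theta/3}$ values. Set
\[
a=(cd+\iota)(c'd'+\iota),\qquad b=(c'd+\iota)(cd'+\iota).
\]
Then
\begin{equation}\label{ab}
a\equiv b\equiv\lambda\pmod W,\qquad a,b=\xi Y^2(1+O(Q^{-5})).
\end{equation}
Call the quadruple a \emph{rectangle of type $(\xi,\lambda)$} if all four factors are prime. If they are also distinct, then $f(a)=f(b)=cc'dd'$.

Let $\mathcal X$ be the set of primitive characters whose conductors are at most $Q$ and coprime to $W$, including the trivial character. Let $\Psi(\chi,\chi')$ be the mean of $\chi(a)\chi'(b)$ over the rectangles of type $(1,1)$.

\begin{lem}\label{rect}
Put $\varpi=\log w/\log Y$. For large $X$, the rectangles make up a proportion $\gg\varpi^4$ of each box, and
\[
\sum_{\chi,\chi'\in\mathcal X}|\Psi(\chi,\chi')|^{27}\ll1.
\]
Both implied constants are absolute.
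\end{lem}

\begin{proof}
The part of $\tilde q$ coprime to $W$ is at least $\tilde q/(4\,w!)$. Hence $\tilde q\nmid cW$ for all but a proportion $o(1)$ of the $c$. For these $c$, Gallagher's theorem modulo $cW$ shows that $cd+\iota$ is prime for a proportion $\gg W/(\phi(W)\log Y)\gg\varpi$ of the $d$, and likewise for $d'$. So a proportion $\gg\varpi^2$ of the triples $(c,d,d')$ give two primes. Cauchy's inequality over $(d,d')$ proves the first assertion.

Next we need a complete sum. Let $\chi$ be primitive modulo $q=p^n$, where $p>w$, and consider the Gram matrix
\[
\Gamma(x,y)=\sum_{d\bmod q}\chi(xd+1)\bar\chi(yd+1).
\]
If $p\nmid xy$, then $|\Gamma(x,y)|=|c_q(x^{-1}-y^{-1})|$. If $p\mid y$, the bijection $d\mapsto d/(yd+1)$ gives $\Gamma(x,y)=\sum_d\chi(1+(x-y)d)$. By primitivity, this vanishes unless $x=y$. So the absolute row sums of $\Gamma$ are at most $2q$, and the matrix $(\chi(cd+\iota))_{c,d}$ has norm at most $\sqrt{2q}$.

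Fix $c',d'$ and apply this bound. For any character $\chi'$ modulo $q$, the mean of $\chi(a)\chi'(b)$ over the quadruples modulo $q$ with $p\nmid ab$ has modulus at most
\begin{equation}\label{complete}
\sqrt{2/q}\,(1-4/p)^{-1}\le q^{-1/3}.
\end{equation}
By symmetry, the same holds with $a$ and $b$ interchanged.

Let $\nu=(\sum_{r\mid ab}\varrho_r)^2$ be Selberg's upper bound weight, with $r\le z=Y^{\theta/20}$ coprime to $W$ and $|\varrho_r|\le1$. Then $\nu=1$ on rectangles. The density of the condition $p\mid ab$ is $4/p+O(p^{-2})$, so the mean of $\nu$ over a complete period is $\ll\varpi^4$.

Suppose that $n$ pairs $(\chi_i,\chi_i')$ have $|\Psi|\ge V$. Put $\psi_i=\chi_i(a)\chi_i'(b)$ if $ab$ is coprime to both conductors, and $\psi_i=0$ otherwise. Given $i,j$, let $q\le Q^4$ be the least common multiple of the four conductors. Let $h_{ij}$ be the least common multiple of the conductors of $\chi_i\bar\chi_j$ and $\chi'_i\bar\chi'_j$.

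When $(ab,q)=1$, the weight $\nu$ depends only on residues modulo primes not dividing $q$. By the Chinese remainder theorem and \eqref{complete}, the means over a complete period therefore satisfy
\[
|\EE\,\nu\psi_i\bar\psi_j|\le h_{ij}^{-1/3}\,\EE\,\nu1_{(ab,q)=1}\ll h_{ij}^{-1/3}\varpi^4.
\]
The mean over the box differs from this by $O(z^4Q^4Y^{-\theta/3})=O(\varpi^4/Q)$. For each $i$, at most $H^4$ indices $j$ have $h_{ij}\le H$. For suitable unimodular $z_i$, Cauchy's inequality gives
\[
(nV)^2\ll\varpi^{-4}\,\EE_{\rm box}\,\nu\Big|\sum_iz_i\psi_i\Big|^2\ll nH^4+n^2(H^{-1/3}+Q^{-1}).
\]
If $V\ge Q^{-1/4}$, take $H$ to be a large constant times $V^{-6}$, which gives $n\ll V^{-26}$. For smaller $V$ this bound follows from $n\le Q^4$. Summing over dyadic $V$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Choose $k\in E$, $\xi\in[0.9,1.1]$ and $\lambda\in(\ZZ/W\ZZ)^*$ uniformly, independently of each other and of $N,N'$. Then choose, uniformly and independently, one rectangle of type $(\xi,\lambda)$ and $27$ rectangles of type $(1,1)$. Let $A_1$ and $B_1$ be the products of the $28$ values of $a$ and of $b$. Take
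\[
\cQ=\{s's: s'\mid W,\ s\le Q,\ (s,W)=1\}.
\]
With $\Delta$ as in Lemma \ref{circle}, put
\[
\cT=\sum_{s\in\cQ}c_s(\Delta)\Omega(\Delta)=W1_{W\mid\Delta}\,\Omega(\Delta)\sum_{s\le Q,\ (s,W)=1}c_s(\Delta).
\]
We claim that $\EE\,\cT\ge2/X$.

Let $t=(m+1)N-mN'$. By property (b), $t\sim X/L$ and $t\equiv N\pmod{w!}$, so $(t,W)=1$. By \eqref{ab},
\[
\Delta\equiv\lambda t-k\pmod W,\qquad \Omega(\Delta)=\Omega(\xi Lt-k)+O(Q^{-3}/X).
\]

For $\chi$ modulo $s$, let $\fg(\chi,n)=\sum_{r\bmod s}\chi(r)e(rn/s)$. Since $(A_1B_1,s)=1$, orthogonality gives
\[
c_s(\Delta)=\frac1{\phi(s)^2}\sum_{\chi,\chi'\bmod s}\chi(A_1)\chi'(B_1)\,\fg(\bar\chi,(m+1)N)\,\fg(\bar\chi',-mN')\,\fg(\chi\chi',-k).
\]
Average over the last $27$ rectangles. Then $\sum_sc_s(\Delta)$ becomes $1+O(\cZ)$, where
\[
\cZ=\sum_{\substack{w<s\le Q\\(s,W)=1}}\frac1{\phi(s)^2}\sum_{\chi,\chi'\bmod s}|\Psi(\chi,\chi')|^{27}\,|\fg(\bar\chi,N)\fg(\bar\chi',N')\fg(\chi\chi',k)|.
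\]
Here $\cZ$ depends only on $N,N',k$, and $\Psi$ depends only on the inducing primitive characters.

If $\chi$ has conductor $q$, then $|\fg(\chi,n)|\le\sqrt q\,(n,s/q)$ by \cite[Theorem 9.12]{MV07}. Under an $\alpha$-spread law with $\alpha\le1$, we have $\EE(n,r)\le\tau(r)r^{1-\alpha}$. Hence
\[
\EE|\fg(\chi,N)|\le\sqrt q\,\tau(s)s^{\eps/8},\qquad \EE|\fg(\chi,k)|\le\tau(s)s^{1-\eps}.
\]
Write $q_0$ for the least common multiple of the conductors of $\chi$ and $\chi'$. Lemma \ref{rect} gives
\[
\EE\,\cZ\ll_\eps\sum_{\chi,\chi'\in\mathcal X}|\Psi(\chi,\chi')|^{27}\sum_{s>w,\ q_0\mid s}q_0s^{-1-\eps/2}\ll_\eps w^{-\eps/4}.
\]

For fixed $N,N',k$, exactly one $\lambda$ has $W\mid\lambda t-k$. The mean of $\Omega(\xi Lt-k)$ over $\xi$ is $(5+o(1))/X$, and the mean of its modulus is $O(1/X)$. Therefore
\[
\EE\,\cT=\frac W{\phi(W)X}\big(5+o(1)+O_\eps(w^{-\eps/4})\big),
\]
and the claim follows when $w$ is large.

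It remains to discard degenerate choices. By Lemma \ref{rect} and the divisor bound, any one of the $112$ prime factors of $A_1B_1$ equals a prescribed prime with probability $\la Y^{-2\theta/3}$. Two primes of the same rectangle coincide with probability $\la Y^{-\theta/3}$. So, outside an event of probability $\la Y^{-\theta/3}$, the number $A_1B_1$ is squarefree, is coprime to $gk$, and has no prime factor in $\cE$. Since $\cT\ll(WQ)^3/X$, this event contributes $o(1/X)$ to $\EE\,\cT$.

We can therefore fix $A_1,B_1$, with $A_1B_1$ squarefree, coprime to $g$ and free of primes from $\cE$, such that the main term in Lemma \ref{circle} is at least $1/X$. Here $\mu$ is the uniform measure on $E$, restricted to $(k,A_1B_1)=1$. The other coprimality hypotheses hold because the prime factors of $A_1B_1$ are $\asymp Y$.

By Lemma \ref{circle}, some $k\in E$ has at least $|\cN|^2/(2X)\ge X^{1-\eps}$ representations $k=AN-BN'$. For each of them, $n=gBN'$ satisfies
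\[
f(n+gk)=f((m+1)g)f(A_1)f(N)=f(mg)f(B_1)f(N')=f(n).\qedhere
\]
\end{proof}

\textbf{Remark.}
The solutions constructed above have $n\asymp k$. For solutions of polynomial size, this is unavoidable for $K^{1-o(1)}$ shifts $k\le K$. Indeed, let $k\le K$ be odd and divisible by every odd prime up to $y=(\log K)^{3/4}$, and let $n\le K^{O(1)}$ satisfy \eqref{main}. Then $1+k/n$ is the quotient of $\phi(n)/n$ by $\phi(n+k)/(n+k)$. In this quotient the odd primes up to $y$ cancel, and the prime $2$ contributes $2^{\pm1}$. By Mertens' theorem, the other primes contribute a factor between $\frac34-o(1)$ and $\frac43+o(1)$. Hence $1+k/n\ge\frac32-o(1)$, and $n\le3k$ for large $K$.

\appendix

\section{Details of the circle method}

Here we prove Lemma \ref{circle}. For $F\in\ell^2(\ZZ)$ put $\wh F(\alpha)=\sum F(n)e(n\alpha)$. Norms of functions are $L^2$ norms, while $\|\alpha\|$ for real $\alpha$ is the distance to $\ZZ$. Put
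\[
S(\alpha)=\sum_k\mu(k)e(-k\alpha),\qquad \vartheta(d)=\sum_{k\equiv k'\ ({\rm mod}\ d)}\mu(k)\mu(k').
\]
Spreadness gives $\mu(k)\le X^{-\eps}$. With the divisor bound, it also gives
\begin{equation}\label{mu}
\sum_{d\le Z}\vartheta(d)\la1,\qquad \sum_k\mu(k)\frac{(k,s)}s\la s^{-\eps}\quad(s\le X^2).
\end{equation}

For a finite set $\cA$ of positive integers, define $\Lambda_\cA$ by $\wh{\Lambda_\cA F}(\alpha)=\EE_{a\in\cA}\wh F(a\alpha)$. Its adjoint is $\Lambda_\cA^*F(n)=\EE_{a\in\cA}F(an)$.

We say that $F$ \emph{lives on} an interval if its norm outside that interval is $O(X^{-100})$. Our operators are contractions, so these tails are harmless and we omit them. If $F$ lives on $[1,X^2]$ and $\cA\subset[1,X]$, then Cauchy's inequality and the divisor bound give
\begin{equation}\label{dil}
\|\Lambda_\cA F\|^2+\|\Lambda_\cA^*F\|^2\la\|F\|^2/|\cA|.
\end{equation}
All the arguments below remain valid when $k$ is replaced by $-k$.

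\begin{lem}\label{A1}
Let $\cA\subset[1,Z]$ have $Z^{1-o(1)}$ elements, let $G$ live on $[1,X^2]$, and let $F\in\ell^2(\ZZ)$. Then
\[
\int_0^1\wh{\Lambda_\cA G}\,S\,\overline{\wh F}\ \la\ Z^{-1/2}\|G\|\,\|F\|^{3/4}\,\fm(F)^{1/8},
\]
where
\[
\fm(F)=Z^{-1/2}\|F\|^2+\max_{1\le h\le X}\int_{\|h\alpha\|\le Z^{-1/2}}|\wh F(\alpha)|^2\,d\alpha.
\]
\end{lem}

\begin{proof}
Let $\delta>0$. By \eqref{dil}, the region $|S|\le\delta$ contributes $\la\delta Z^{-1/2}\|G\|\|F\|$. Define $F_1$ by $\wh F_1=1_{|S|>\delta}\wh F/S$. Let $\nu$ be the measure with $\wh\nu=|S|^2$, and put $H=\nu*F_1$. The remaining region contributes $\langle G,\Lambda_\cA^*H\rangle$. With $H_a(n)=H(an)$, we have
\[
\|\Lambda_\cA^*H\|^2=\EE_{a,a'\in\cA}\langle H_a,H_{a'}\rangle.
\]
Each class modulo $a$ has $\nu$-measure at most $\vartheta(a)$. Hence, for any $F_2\in\ell^2(\ZZ)$,
\begin{equation}\label{restr}
\sum_n|(\nu*F_2)(an)|^2\le\sum_{n,j}\nu(j)|F_2(an-j)|^2\le\vartheta(a)\|F_2\|^2.
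\end{equation}

Fix $a'$. For $0\le r<a'$, let $w_r=\nu(r+a'\ZZ)$ and $F^{(r)}(n)=F_1(a'n-r)$. When $w_r>0$, let $\nu_r(i)=\nu(r+a'i)/w_r$. Then
\[
H_{a'}=\sum_rw_r\,\nu_r*F^{(r)},\qquad \sum_rw_r\|F^{(r)}\|^2\le\vartheta(a')\|F_1\|^2.
\]
In $\langle H_a,H_{a'}\rangle$, move the convolution by $\nu_r$ onto $H_a$. The resulting function is $n\mapsto(\nu*F_2)(an)$, where $F_2(n)=\sum_i\nu_r(i)F_1(n+ai)$. Cauchy's inequality and \eqref{restr} give
\[
|\langle H_a,H_{a'}\rangle|^2\le\vartheta(a)\vartheta(a')\|F_1\|^2\,\Sigma(a,a'),
\]
where
\[
\Sigma(a,a')=\sum_rw_r\int_0^1|\wh F_1(\alpha)|^2|\wh\nu_r(a\alpha)|^2\,d\alpha.
\]

By positivity we may extend the average over $a$ to all integers up to $Z$. Thus
\[
\EE_a|\wh\nu_r(a\alpha)|^2\la Z^{-1/2}+\sum_{i,i'}\nu_r(i)\nu_r(i')1_{\|(i-i')\alpha\|\le Z^{-1/2}}.
\]
Here $|i-i'|\le X$. The diagonal has total weight $\sum_rw_r\sum_i\nu_r(i)^2\le ZX^{-\eps}\le Z^{-1/2}$. So $\EE_a\Sigma(a,a')\la\delta^{-2}\fm(F)$.

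Since $\EE_a\vartheta(a)\la1/Z$ by \eqref{mu}, Cauchy's inequality gives
\[
\|\Lambda_\cA^*H\|^2\la Z^{-1}\delta^{-2}\|F\|\,\fm(F)^{1/2}.
\]
Take $\delta^8=\fm(F)/\|F\|^2$.
\end{proof}

Let $T_0\ge0$ and $1\le T_1\le2X$. A \emph{cutoff of type $(T_0,T_1)$} is a smooth function $\omega$ supported in $T_0\le X|\beta|\le T_1$, with $\beta^i\omega^{(i)}(\beta)\ll_i1$ for all $i\ge0$.

\begin{lem}\label{A2}
Fix an integer $j\ge1$. Let $s\le X^2$ and $|k|\asymp X$, and let $\omega$ be a cutoff of type $(T_0,T_1)$. For $i=1,2$, let $(sT_1)^{1/j}\le P_i\le X$, and let $b_i\la1/P_i$ be supported on the integers in $[P_i,2P_i]$ coprime to $s$. Then, for $u,v\in L^2((\ZZ/s\ZZ)^*\times\RR)$,
\begin{multline*}
\sum_{a,a'}b_1(a)\overline{b_2(a')}\sum_r\int u(ar,a\beta)\overline{v(a'r,a'\beta)}\,e\Big(-k\Big(\frac rs+\beta\Big)\Big)\omega(\beta)\,d\beta\\
\la\zeta^{1/(2j)}\frac{\|u\|\|v\|}{\sqrt{P_1P_2}},\qquad\text{where }\zeta=\frac{(k,s)}{s(1+T_0)}.
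\end{multline*}
\end{lem}

\begin{proof}
Make a smooth dyadic partition in $\beta$. The corresponding parts of $u$ have bounded overlap, as do those of $v$. By Cauchy's inequality and symmetry, we may assume that $\omega$ is supported on positive $\beta\asymp T/X$, where $T_0\ll T\ll T_1$.

Use Plancherel's theorem on the multiplicative group $(\ZZ/s\ZZ)^*\times\RR_{>0}$, applied to $\beta^{1/2}u$ and $\beta^{1/2}v$. After extracting the factor $(P_1P_2)^{-1/2}$, the sums over $a$ and $a'$ become multiplication by
\[
\mathbf B_i(\chi,t)=\sum_ab_i(a)(P_i/a)^{1/2}\chi(a)a^{it}.
\]
Multiplication by $e(-k(r/s+\beta))\omega(\beta)$ becomes convolution with
\[
\mathbf K(\chi,t)=\frac{\fg(\chi,-k)}{\phi(s)}\int\beta^{it}e(-k\beta)\omega(\beta)\frac{d\beta}\beta\ \la\ \zeta^{1/2}(1+|t|/T_1)^{-2j}.
\]
For this bound we used $|\fg(\chi,k)|^2\le s(k,s)$, the second derivative test when $|t|\asymp T$, and integration by parts otherwise.

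Split the dual group into blocks $I_n=\{(\chi,t):nT_1\le t<(n+1)T_1\}$. As a map from $I_n$ to $I_{n'}$, the convolution has $L^2\to L^2$ norm $O(1)$. Its $L^1\to L^\infty$ norm is $\la\zeta^{1/2}(1+|n-n'|)^{-2j}$. Let $1/p=1/2+1/(2j)$. By the Riesz--Thorin theorem, its $L^p\to L^{p'}$ norm is
\[
\la\zeta^{1/(2j)}(1+|n-n'|)^{-2}.
\]

The mean value theorem \cite[Theorem 6.4]{Mon} states that
\[
\sum_{\chi\bmod s}\int_{t_0}^{t_0+T_1}\Big|\sum_{a\le y}z_a\chi(a)a^{it}\Big|^2dt\ll(sT_1+y)\sum_a|z_a|^2.
\]
Applied to $\mathbf B_i^j$, it gives $\|\mathbf B_i\|_{L^{2j}(I_n)}\la1$. By H\"older's inequality, multiplication by $\mathbf B_i$ maps $L^2(I_n)$ to $L^p(I_n)$ with norm $\la1$. Summing over $n,n'$ proves the lemma.
\end{proof}

We apply Lemma \ref{A2} twice, in the following setting. Let $(\cA,\cA',R)$ be either $(\cC_1,\cC_2,P)$ or $(\cC_1\cC_3,\cC_2\cC_4,PZ)$. Let $u,v\in L^2(\QQ/\ZZ\times\RR)$, with counting measure on $\QQ/\ZZ$. Let $U(q),V(q)$ be the norms of their restrictions to $\den x=q$, where $\den$ denotes the reduced denominator. For $s\le X^2$ put
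\[
J(s,\omega)=\EE_{a\in\cA,\,a'\in\cA'}\sum_{\den x=s}\int u(Aax,Aa\beta)\overline{v(Ba'x,Ba'\beta)}\,S(x+\beta)\,\omega(\beta)\,d\beta.
\]
Let $J_{d,d'}$ be the part with $(a,s)=d$ and $(a',s)=d'$. Put $q=s/(s,Ad)$ and $q'=s/(s,Bd')$.

Since $a$ is squarefree, $a/d$ is coprime to $s$. The function $(r,\beta)\mapsto u(Adr/s,Ad\beta)$ has squared norm at most $(s,A)U(q)^2/A$. So, provided that $a/d,\,a'/d'\ge(sT_1)^{1/j}$, Lemma \ref{A2} gives
\begin{equation}\label{J1}
J_{d,d'}\la\frac{U(q)V(q')}{R\sqrt{dd'}}\Big(\frac{(s,AB)}{AB}\Big)^{1/2}\sum_k\mu(k)\Big(\frac{(k,s)}{s(1+T_0)}\Big)^{1/(2j)}.
\end{equation}
Without that proviso we have
\begin{equation}\label{J2}
J_{d,d'}\la\frac{U(q)V(q')}{R\sqrt{dd'}}\min(\vartheta(d),\vartheta(d'))^{1/2}.
\end{equation}

To prove \eqref{J2}, fix $a,a'$ and let $h=(s,Ad)$. The fibres of $x\mapsto Aax$ lie in cosets of $h^{-1}\ZZ$, and
\[
\sum_{i\bmod h}|S(\alpha+i/h)|^2\le h\vartheta(h)\le Ad\,\vartheta(d).
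\]
By Cauchy's inequality, the sum over $x$ is at most $(d\vartheta(d)/a)^{1/2}U(q)(d'/a')^{1/2}V(q')$. Now use $\PP(d\mid a)\la1/d$, the same bound for $d'$, and symmetry.

Finally, put
\[
U_s=\sum_dd^{-1/2}U(q),\qquad V_s=\sum_{d'}d'^{-1/2}V(q'),
\]
where $d,d'$ run over the divisors of $s$ that occur. Given $q$ and $d$, there are $\la1$ possible $s$. Hence Cauchy's inequality gives
\begin{equation}\label{UV}
\sum_{s\le X^2}U_s^2\la\|u\|^2,\qquad\sum_{s\le X^2}V_s^2\la\|v\|^2.
\end{equation}

We turn to the minor arcs. Put $M=X/(LPZ)$, so that $M>P^{100}$. Let $G_0,G_0'$ be the uniform probability measures on $\cC_2\cC_4\cC_5$ and $\cC_1\cC_3\cC_5$. Then $\|G_0\|^2,\|G_0'\|^2\la1/M$. The left side in Lemma \ref{circle} equals $\cB(G_0,G_0')$, where
\[
\cB(G,G')=\int_0^1\wh{\Lambda_{A\cC_1\cC_3}G}\ S\ \overline{\wh{\Lambda_{B\cC_2\cC_4}G'}}.
\]

For $t\in\{M,MZ\}$, let $\fM(t)$ be the union of the arcs $|\alpha-x|\le P/t$ with $\den x\le P$. Let $\Pi_t$ be the Fourier multiplier
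\[
\sum_{\den x\le P}\Phi((\alpha-x)t/P).
\]
It takes values in $[0,1]$ and equals $1$ on $\fM(t)$. Its kernel is negligible outside $|n|\le t/\sqrt P$.

\begin{lem}\label{A3}
Let $G\in\{G_0,\Pi_MG_0\}$ and $G'=G_0'-\Pi_MG_0'$. Then $\cB(G,G')\ll1/(QX)$. The same holds with the roles of the two sides interchanged.
\end{lem}

\begin{proof}
Define $H$ by $\wh H=S\,\wh{\Lambda_{A\cC_1\cC_3}G}$, and let $\mathcal D=\Lambda^*_{B\cC_2}H$. Since $A\ge1.6L$, the function $H$ lives on $[X/2,X^{3/2}]$. This remains true with the sides interchanged, because $k$ is then added rather than subtracted.

It follows that $\mathcal D^\flat=\mathcal D-\Pi_{MZ}\mathcal D$ lives on $[1,X^2]$. By \eqref{dil}, $\|\mathcal D\|^2\la\Theta$, where $\Theta=L/(PX)$. We first show that, for $1\le h\le X$,
\begin{equation}\label{oneh}
\int_{\|h\alpha\|\le P^{-4},\ \alpha\notin\fM(MZ)}|\wh{\mathcal D}|^2\la P^{-\eps/\ell}\Theta.
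\end{equation}

Put $v(x,\beta)=\wh{\mathcal D}(x+\beta)$ when $\den x\mid h$, $|\beta|\le P^{-4}/h$ and $x+\beta\notin\fM(MZ)$. Put $u(x,\beta)=\wh{\Lambda_{\cC_3}G}(x+\beta)$ when $\den x\mid hBa'$ for some $a'\in\cC_2$ and $|\beta|\le P^{-3}/h$. Elsewhere let both functions vanish.

The centres of the arcs defining $u$ are at least $1/(hBP^2)$ apart, so these arcs are disjoint. Thus $\|u\|^2\le\|\Lambda_{\cC_3}G\|^2\la LP/X$. The left side of \eqref{oneh} is $\|v\|^2$. Inserting the definition of $\mathcal D$ into one of its two factors gives
\[
\|v\|^2=\sum_{s\le X^2}J(s,1),\qquad\text{with }(\cA,\cA',R)=(\cC_1,\cC_2,P).
\]

When $s\le P$, the integrand vanishes unless $X|\beta|\gg P$. So we may insert the cutoff $\Phi(\beta)$ for $s>P$, and the cutoff $\Phi(\beta)(1-\Phi(\beta X/\sqrt P))$ for $s\le P$.

For $d,d'\le\sqrt P$, use \eqref{J1} with $j=\ell$. By \eqref{mu} and H\"older's inequality, its sum over $k$ is $\la P^{-\eps/(2\ell)}$. For the other $d,d'$, use \eqref{J2}. Since $\sum_{\sqrt P<d\le P}\vartheta(d)/d\la P^{-1/2}$, the argument for \eqref{UV} saves a factor $P^{-1/4}$ in their total. Altogether
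\[
\|v\|^2\la P^{-1-\eps/(2\ell)}\|u\|\|v\|,
\]
which proves \eqref{oneh}.

Now let $F=\Lambda_{B\cC_2}\mathcal D^\flat$, so that $\|F\|^2\la\Theta/P$. For $b=Ba'\le P^2$, the map $\alpha\mapsto b\alpha$ sends $\{\|h\alpha\|\le Z^{-1/2}\}$ into $\{\|h\alpha\|\le P^{-4}\}$, and is at most $(h,b)$-to-one there. Also
\[
\EE_{a'\in\cC_2}\frac{(h,b)}b\le\EE_{a'\in\cC_2}\frac{(h,a')}{a'}\la\frac1P.
\]
Hence Cauchy's inequality and \eqref{oneh} give $\fm(F)\la P^{-\eps/\ell}\Theta/P$.

Apply Lemma \ref{A1} with the set $\cC_3$ and the function $\Lambda_{A\cC_1}G$, whose squared norm is $\la ZP\Theta$. We obtain
\[
\int_{\alpha\notin\fM(MZ)}|\wh{\mathcal D}|^2\le\langle\mathcal D,\mathcal D^\flat\rangle=\langle H,F\rangle\la P^{-\eps/(8\ell)}\Theta.
\]
The Fourier transform of $\Lambda_{\cC_4}G'$ vanishes on $\fM(MZ)$, and $\|\Lambda_{\cC_4}G'\|^2\la LP/X$. Therefore
\[
\cB(G,G')=\langle\mathcal D,\Lambda_{\cC_4}G'\rangle\la LP^{-\eps/(16\ell)}/X\la X^{-1-3\eta/2}.\qedhere
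\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{circle}]
By Lemma \ref{A3}, it suffices to evaluate $\cB(\Pi_MG_0,\Pi_MG_0')$. Put $u(x,\beta)=\wh G_0(x+\beta)\Phi(\beta M/P)$ for $\den x\le P$, and $u=0$ otherwise. Define $v$ in the same way from $G_0'$. Then $\|u\|^2,\|v\|^2\la1/M$. Let $\cE$ be the set of primes $p$ with
\[
\sum_{p\mid q}\big(U(q)^2+V(q)^2\big)>\frac1{QM}.
\]
This set has $\la Q$ elements and does not depend on $A$, $B$ or $\mu$.

Take $(\cA,\cA',R)=(\cC_1\cC_3,\cC_2\cC_4,PZ)$. If $v(Ba'x,Ba'\beta)\ne0$, then $\den x\le P^{15}$ and $\beta\la P/X$. As $M>P^{100}$, the only arc of $\Pi_M$ that can contain $Aa(x+\beta)$ is one centred at $Aax$. Hence
\[
\cB(\Pi_MG_0,\Pi_MG'_0)=\sum_sJ(s,\omega_1),\qquad\omega_1(\beta)=\Phi(\beta X/P^2).
\]
In a nonzero term, $s/(s,Aa)$ and $s/(s,Ba')$ are at most $P$. Since $(Aa,Ba')=1$, only $s\le P^2$ occur.

Let $\omega_0(\beta)=\Phi(\beta X/Q)$. For $s\le P$ and $\omega_0(\beta)\ne0$, we have $u(Aax,Aa\beta)=\wh G_0(Aa(x+\beta))$, and similarly for $v$. So $\sum_{s\in\cQ}J(s,\omega_0)$ is exactly the main term of the lemma.

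Since $d,d'\le P^2$, we may use \eqref{J1} with $j=1$ for the other terms. Put $s_0=s/(s,AB)$. Then $(k,s)=(k,s_0)$, because $(k,AB)=1$. So \eqref{mu} gives
\[
J(s,\omega)\la\frac MX\,U_sV_s\,s_0^{-\eps/2}(1+T_0)^{-1/2}.
\]
We sum this bound using Cauchy's inequality and \eqref{UV}. There are three kinds of terms.
\begin{itemize}
\item If $s\in\cQ$ and $\omega=\omega_1-\omega_0$, then $T_0=Q$. These terms contribute $\la Q^{-1/2}/X$.
\item If $s\notin\cQ$ and $(s,A_1B_1)=1$, then $s_0\gg Q$. These terms contribute $\la Q^{-\eps/2}/X$.
\item Otherwise $s$ is divisible by one of the $O(\log X)$ primes $p\mid A_1B_1$. If $p\mid A_1$, then $p\nmid Bd'$, so $p\mid q'$. Since $p\notin\cE$, the argument for \eqref{UV} gives $\sum_{p\mid s}V_s^2\la1/(QM)$. The case $p\mid B_1$ is symmetric. These terms contribute $\la Q^{-1/2}/X$.\qedhere
\end{itemize}
\end{proof}

\end{document}
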